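\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{Rem}{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sv}{\mathsf{v}}

\begin{document}
\title[Localization at the Fermi level in Hartree--Fock theory]{Localization at the Fermi Level in Hartree--Fock Theory, Uniformly in the Hubbard Interaction and the Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that at large disorder, in any dimension, all minimizers of the unrestricted Hartree--Fock functional of the Anderson--Hubbard model are localized at the Fermi level: their density matrices and the fractional moments of their Green's functions decay exponentially. Ground states are included, and neither a spectral gap nor uniqueness is assumed. The disorder threshold is independent of the Hubbard interaction, the temperature and the chemical potential. It is also unaffected by any on-site coupling to classical fields, which yields the same decay for the exact equilibrium states of the disordered Falicov--Kimball and static Holstein models. At weak interaction the conclusion holds wherever the linear model satisfies a fractional moment bound.
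\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to decide whether strong disorder turns the Hartree--Fock ground state of interacting lattice fermions into an insulator. Localization for Hartree--Fock operators is known in two perturbative situations. Ducatez \cite{Duc} treated ground states when the Fermi level lies in a spectral gap and the interaction is small compared to that gap. Matos and Schenker \cite{MS} treated the Hubbard model at positive temperature when the interaction is small in terms of the temperature, and Matos \cite{Mat} obtained explicit disorder thresholds in that regime. The ground state of a gapless system, which is the usual setting of the Anderson insulator, was left open. In fact, the simulations in \cite{Duc} show signs of delocalization at the Fermi level once the gap is absent. We are also not aware of a published result for strong interactions.

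Theorem \ref{main} answers the question at large disorder. Above a threshold which does not depend on the Hubbard interaction $U$, the temperature $T\geq 0$ or the chemical potential, every minimizer is exponentially localized at the Fermi level. Theorem \ref{weak} gives the same conclusion at weak interaction, again uniformly in $T\geq0$, throughout the localized regime of the linear model. Theorem \ref{thermal} covers fermions coupled to classical fields in thermal equilibrium, a setting in which no approximation is involved.

\subsection{The obstacles and the method}
Interactions screen disorder. When $U$ is comparable to the disorder, the mean field is as large as the random potential and is correlated with it. On this basis a metallic phase has been proposed in two dimensions from Hartree--Fock computations \cite{HT}; see also \cite{TDAK,HKS}. Theorem \ref{main} shows that in Hartree--Fock theory such a phase cannot persist to large disorder, however $U$ is tuned.

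The proofs in \cite{Duc,MS,Mat} construct the mean field by a contraction argument, so that it is a smooth and quasi-local function of the disorder. No such description is available here. Singly occupied sites carry magnetic moments, minimizers are not unique, and changing one random variable may rearrange the mean field discontinuously and arbitrarily far away. Thus we have neither rank-one spectral averaging nor approximate independence of distant regions.

We use the minimal free energy instead. It is a concave function of the disorder, and its gradient is the particle density. If the effective Hamiltonian has $r$ separated approximate eigenfunctions at the Fermi level, they can be filled or emptied independently at little cost. The density then varies by a definite amount in $r$ directions under a very small change of the disorder. Since densities are bounded, comparing volumes in the two sets of variables shows that this is exponentially unlikely in $r$. The second ingredient is deterministic. From the tree of superlevel sets of a slowly decaying Green's function we extract enough approximate eigenfunctions to outweigh the entropy of their positions. No induction on scales is needed.

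\subsection{Hartree--Fock theory}
We refer to \cite{BLS} for the Hartree--Fock theory of the Hubbard model and to \cite{CLL} for mean-field models of disordered crystals. The sign of the interaction enters our proof through the mechanism behind Lieb's variational principle \cite{Lieb} and the absence of unfilled shells \cite{BLLS}.

\subsection{Related work on localization}
For the linear Anderson model, localization in higher dimensions goes back to \cite{FS,AM}, and decay of the Fermi projection was derived from fractional moment bounds in \cite{AG}. Results for exact interacting Hamiltonians include a fixed number of particles \cite{AW09,CS}, a single Holstein polaron \cite{MaS}, quasi-periodic fermionic chains \cite{Mas} and the random XXZ chain \cite{EK}. We make no claim about the exact Hubbard model.

Lemma \ref{wegner} plays the role that Minami-type estimates \cite{Min,CGK} have in the linear theory. Its principle, that random linear terms make near-ties in an optimization problem unlikely, is that of the isolation lemma \cite{MVV,BV}. Concavity in the disorder is also central to \cite{AWe}. The tree in section \ref{treesec} is the merge tree of computational topology \cite{EH}.

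\section{Definitions and Statement of the Results}
\subsection{Notation}
On $\Z^d$ we use the norm $|x|=\max_i|x_i|$. Points at distance one are adjacent, and connectedness refers to this relation. Fix $\nu\geq1$ and a finite set $\Lambda\subset\Z^d$. The one-particle space is $\ell^2(\Lambda;\mathbb{C}^\nu)$. Its standard basis is indexed by \emph{orbitals} $\alpha,\beta$, with $\nu$ orbitals at each site. For an operator $M$ we write $M_{\alpha\beta}$ for its entries and $M(x,y)$ for its $\nu\times\nu$ blocks. A \emph{density matrix} is an operator $0\leq\gamma\leq1$, and its entropy is
$$\mathcal{S}(\gamma)=-\Tr\big(\gamma\log\gamma+(1-\gamma)\log(1-\gamma)\big).$$

\subsection{Definition of the model}
Fix an integer $R\geq1$. We assume the following.
\begin{itemize}
\item[$(A_1)$] $H_0$ is self-adjoint. Its entries vanish between sites at distance greater than $R$ and have modulus at most $1$ between distinct sites.
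\item[$(A_2)$] The interaction satisfies $V_{\alpha\beta}=V_{\beta\alpha}\geq0$ and $V_{\alpha\alpha}=0$. It vanishes between sites at distance greater than $R$ and is at most $1$ between distinct sites.
\item[$(A_3)$] The variables $\omega_x$, $x\in\Lambda$, are independent with a common density $\rho$, and
$$M_\rho:=\sum_{k\in\Z}\ \sup_{[k,k+1]}\rho<\infty.$$
\item[$(A_4)$] $\Theta$ is a nonempty set of \emph{classical configurations}. Each $\theta\in\Theta$ has an energy $f(\theta)\in\R$ and determines a self-adjoint operator $A_\theta$ with $A_\theta(x,y)=0$ for $x\neq y$.
\end{itemize}
Only $\omega$ is random. We identify it with the multiplication operator $(\omega\psi)(x)=\omega_x\psi(x)$.

\begin{Rem}
No bound is imposed on the on-site parts of $H_0$ and $V$, on $A_\theta$ or on $f$, and $f$ need not be local. The chemical potential is included in $H_0$, so the Fermi level is zero. Classical fields are absent when $\Theta$ is a single point. Assumption $(A_3)$ holds for bounded densities with compact support and for the Gaussian and Cauchy laws.
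\end{Rem}

For $\lambda>0$ and $T\geq0$ the Hartree--Fock functional is
\begin{align}
\mathcal{F}_\omega(\gamma,\theta)&=\Tr\big((H_0+\lambda\omega+A_\theta)\gamma\big)+Q(\gamma)-T\mathcal{S}(\gamma)+f(\theta),\label{functional}\\
Q(\gamma)&=\frac12\sum_{\alpha,\beta}V_{\alpha\beta}\big(\gamma_{\alpha\alpha}\gamma_{\beta\beta}-|\gamma_{\alpha\beta}|^2\big).\notag
\end{align}
Set $F_\theta(\omega)=\min_\gamma\mathcal{F}_\omega(\gamma,\theta)$ and $F_*(\omega)=\inf_\theta F_\theta(\omega)$. A \emph{minimizer} is a pair $(\gamma,\theta)$ with $\mathcal{F}_\omega(\gamma,\theta)=F_*(\omega)$. As $0\leq\Tr\gamma(x,x)\leq\nu$, each function $F=F_\theta$ satisfies
\begin{equation}\label{lip}
|F(\omega)-F(\omega')|\leq\lambda\nu\|\omega-\omega'\|_1 .
\end{equation}
So does $F_*$, unless $F_*\equiv-\infty$, in which case there are no minimizers. The \emph{effective Hamiltonian} of $(\gamma,\theta)$ is
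\begin{equation}\label{effective}
H=H_0+\lambda\omega+A_\theta+W_\gamma,\qquad (W_\gamma)_{\alpha\beta}=\delta_{\alpha\beta}\sum_{\alpha'}V_{\alpha\alpha'}\gamma_{\alpha'\alpha'}-V_{\alpha\beta}\gamma_{\alpha\beta}.
\end{equation}
It has range $R$. Its off-site part, obtained by deleting the blocks $H(x,x)$, has norm at most $J:=2\nu(2R+1)^d$. We write $G(x,y;z)=(H-z)^{-1}(x,y)$.

\subsection{Main theorems}
Define
\begin{equation}\label{Gamma}
\Gamma_\theta(x,y)=\sup_\gamma\ \sup_{\eta\neq0,\ |\eta|\geq\pi T}\|G(x,y;i\eta)\|,\qquad D_\theta(x,y)=\sup_\gamma\|\gamma(x,y)\|,
\end{equation}
where $\eta$ is real and $\gamma$ runs over the minimizers of $\mathcal{F}_\omega(\cdot,\theta)$. Let $\Gamma(x,y)$ and $D(x,y)$ be the suprema of these quantities over all $\theta$ with $F_\theta(\omega)=F_*(\omega)$. They control all minimizers at once. Empty suprema are zero. If measurability is in doubt, $\E$ and $\PP$ denote outer expectation and probability; all our bounds come from measurable events.

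\begin{thm}\label{main}
Assume $(A_1)$--$(A_4)$. There is $s=s(d)\in(0,\frac12]$ with the following property. For every $m>0$ there are $\lambda_0$ and $C$, depending only on $d,\nu,R,M_\rho$ and $m$, such that for all $\lambda\geq\lambda_0$, $T\geq0$ and $x,y\in\Lambda$,
\begin{equation}\label{decay}
\E\big(\Gamma(x,y)^s\big)\leq Ce^{-m|x-y|},\qquad \E\big(D(x,y)\big)\leq Ce^{-m|x-y|}.
\end{equation}
\end{thm}

For the second theorem, let $H^B_{\mathrm{lin}}$ be the restriction of $H_0+\lambda\omega$ to $B\subset\Lambda$. A \emph{box} is a product of intervals.
\begin{itemize}
\item[$(A_5)$] $\Lambda$ is a box, and there are $s_0\in(0,1)$ and $M_0,m_0>0$ such that for all boxes $B\subset\Lambda$, all $x,y\in B$ and all real $\eta\neq0$,
$$\E\big\|(H^B_{\mathrm{lin}}-i\eta)^{-1}(x,y)\big\|^{s_0}\leq M_0|B|e^{-m_0|x-y|}.$$
\end{itemize}

\begin{thm}\label{weak}
Let $\lambda>0$ and assume $(A_1)$--$(A_5)$. There are $g,m,C>0$ and $s\in(0,\frac12]$, depending only on $d,\nu,R,M_\rho,\lambda,s_0,M_0$ and $m_0$, such that \eqref{decay} holds for all $T\geq0$ provided $\max V_{\alpha\beta}\leq g$ and $\sup_\theta\|A_\theta\|\leq g$.
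\end{thm}

\begin{Rem}
Assumption $(A_5)$ is a weak form of the usual fractional moment condition \cite{AW}. For the nearest-neighbor Anderson model in $d=1$, with $\rho$ bounded and compactly supported, it holds at every disorder and chemical potential. Indeed, the Green's function is at most the eigenfunction correlator divided by the distance to the spectrum. These two quantities are controlled by \cite{KS} and by Wegner's estimate, respectively.
\end{Rem}

In the third theorem the classical fields fluctuate. Let $T>0$ and let $\Theta$ be a $\sigma$-finite measure space on which $A_\theta$ and $f(\theta)$ are measurable. Suppose that
$$Z(\omega)=\int_\Theta e^{-F_\theta(\omega)/T}\,d\theta\in(0,\infty),$$
and denote by $\langle\cdot\rangle$ the average in the Gibbs measure $Z(\omega)^{-1}e^{-F_\theta(\omega)/T}d\theta$.

\begin{thm}\label{thermal}
Theorems \ref{main} and \ref{weak} remain true with $\Gamma(x,y)^s$ and $D(x,y)$ replaced by $\langle\Gamma_\theta(x,y)^s\rangle$ and $\langle D_\theta(x,y)\rangle$. The constants are independent of $T>0$ and of the measure on $\Theta$.
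\end{thm}

\begin{cor}\label{cor}
In the setting of theorem \ref{main} or \ref{weak}, let $T=0$. Then for all $\varepsilon>0$, with suprema taken over minimizers,
$$\E\sup\big\|\one_{[-\varepsilon,\varepsilon]}(H)(x,x)\big\|\leq C\varepsilon^s,\qquad \varepsilon^2\sum_y|x-y|^2\,\E\sup\|G(x,y;i\varepsilon)\|^2\leq C\varepsilon^s .$$
\end{cor}
\begin{proof}
We have $\one_{[-\varepsilon,\varepsilon]}(H)\leq2\varepsilon\,\mathrm{Im}(H-i\varepsilon)^{-1}$. Since $\varepsilon\|G(x,y;i\varepsilon)\|\leq1$, this number and its square are both at most $(\varepsilon\Gamma(x,y))^s$.
\end{proof}
Thus the integrated density of states is H\"older continuous at the Fermi level, and the Kubo conductivity of $H$ in the sense of \cite{AG} vanishes, with bounds uniform in the volume.

\begin{Rem}
Our theorems concern global minimizers at fixed chemical potential, and only the Fermi level. Within their perturbative regimes, \cite{Duc,MS,Mat} also give localization at other energies, which we do not obtain. Long-range repulsion between the fermions is not covered.
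\end{Rem}

\section{Motivation and Examples}
\subsection{The Hubbard model}
Take $\nu=2$, let $H_0$ be nearest-neighbor hopping minus a chemical potential, and let $V$ equal $U\geq0$ between the two orbitals of a site and zero otherwise. Then $Q(\gamma)=U\sum_x\det\gamma(x,x)$, and \eqref{functional} is the free energy of the Anderson--Hubbard Hamiltonian in the quasi-free state with density matrix $\gamma$. Non-collinear magnetic order is allowed. At $T=0$, by \cite{Lieb}, every Slater determinant of least energy is a minimizer in our sense.

The decay of $\gamma$ in theorem \ref{main} extends to $U<0$. With $n_x=\Tr\gamma(x,x)$ we then have
$$U\det\gamma(x,x)\geq\tfrac14Un_x^2=\min_{\theta_x\in\R}\big(\theta_xn_x+\theta_x^2/|U|\big).$$
So the Hartree--Fock functional dominates the minimum over $\theta\in\R^\Lambda$ of \eqref{functional} with $V=0$, $A_\theta=\theta$ and $f(\theta)=\sum_x\theta_x^2/|U|$. Averaging $\gamma$ over global spin rotations does not increase the latter functional and turns the inequality into an equality. The two minima therefore agree, and every Hartree--Fock minimizer is part of a minimizer of \eqref{functional}. Pairing is not included here.

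\subsection{Classical fields}
If $V=0$, then $F_\theta$ is the exact free energy of the fermions in the field $\theta$, plus $f(\theta)$. Theorem \ref{main} with $T=0$ describes the exact ground states. Theorem \ref{thermal} bounds the exact thermal one-particle density matrix, which is the Gibbs average of $\gamma$. Examples are:
\begin{itemize}
\item the Anderson--Falicov--Kimball model \cite{Byc}, with $\Theta\subset\{0,1\}^\Lambda$ and $A_\theta=U\theta$;
\item the static Holstein model, with $\Theta=\R^\Lambda$, $A_\theta=U\theta$ and $f$ an elastic energy;
\item the double-exchange model, with $\Theta=(\mathbb{S}^2)^\Lambda$ and $A_\theta(x,x)=U\theta_x\cdot\vec\sigma$, where $\vec\sigma$ are the Pauli matrices.
\end{itemize}
In each case $\lambda_0$ is independent of $U$ and $f$.

\section{Outline of the Proof of Theorem \ref{main}}\label{outline}
We state four lemmas and deduce the theorem from them. The first reduces the density matrix to the Green's function.

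\begin{lem}\label{density}
If $\Gamma_\theta(x,x)<\infty$ for all $x\in\Lambda$, then $D_\theta(x,y)\leq(4J\,\Gamma_\theta(x,y))^s$ for all $x\neq y$ and $s\in(0,\frac12]$.
\end{lem}

\subsection{Resonances}
Let $F:\R^\Lambda\to\R$ and $a,b>0$. A set $Y\subset\Lambda$ is \emph{$(a,b)$-resonant for $F$ at $\omega$} if there is $\zeta\in[0,\nu]^Y$ such that
\begin{equation}\label{res}
\lambda^{-1}\big(F(\omega+v)-F(\omega)\big)\leq \zeta\cdot v-a\|v\|_1+b|Y|\qquad\text{for all }v\in\R^Y.
\end{equation}
Here $v$ is extended by zero outside $Y$. In words, $F$ has an approximate corner in all the directions of $Y$, and $\zeta$ is the density at its center.

\begin{lem}\label{surgery}
Let $\gamma$ minimize $\mathcal{F}_\omega(\cdot,\theta)$, let $H$ be given by \eqref{effective}, and let $|\eta|\geq\pi T$. Suppose that $\psi_1,\dots,\psi_r$ are unit vectors whose supports are at mutual distance greater than $R$, and that for some sites $y_i$ and some $a,\varepsilon>0$,
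$$\|(H-i\eta)\psi_i\|\leq\varepsilon,\qquad\|\psi_i(y_i)\|^2\geq2a .$$
Then $T\leq\varepsilon$, and $\{y_1,\dots,y_r\}$ is $(a,3\varepsilon/\lambda)$-resonant for $F_\theta$ at $\omega$.
\end{lem}

The next lemma is the only probabilistic input in theorem \ref{main}. The sets in it may overlap.

\begin{lem}\label{wegner}
Let $F$ satisfy \eqref{lip} and let $I$ be a finite set of nonnegative integers. For $i\in I$ fix $\delta_i\in(0,1)$ and $Y_i\subset\Lambda$ with $|Y_i|=8^i$. Then, with $C_W=32e\nu^2M_\rho$,
$$\PP\big(Y_i\text{ is }(\delta_i,\delta_i^4)\text{-resonant for }F\text{ at }\omega\text{ for all }i\in I\big)\leq\prod_{i\in I}(C_W\delta_i)^{8^i}.$$
\end{lem}

\subsection{Slow decay produces approximate eigenfunctions}
Fix an integer $\ell\geq R$ and a number $K\geq2$. Tile $\Z^d$ periodically by cubes of $\ell^d$ sites, called \emph{cells}. We identify the set of cells with $\Z^d$ and measure distances between cells accordingly. The cell of $x$ is $\bar x$, and $u_w$ is the restriction of a vector $u$ to the cell $w$. Put
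$$c_0=2^{-d-3},\qquad C_0=3^{d+1}500^dJ,\qquad C_1=96/c_0 .$$

\begin{lem}\label{extract}
Let $H$ be self-adjoint of range $R$, with off-site part of norm at most $J$. Let $z\notin\R$, let $\xi$ be a unit vector supported at $y$, and put $u=(H-z)^{-1}\xi$ and $L=|\bar x-\bar y|$. Suppose that $\|u(x)\|\geq K^n$ for an integer $n\geq1-L/12$.

Then there are an integer $N\geq\max\{L/6,n\}$, a connected set $X\ni\bar x$ of at most $6N$ cells, and integers $r_1,r_2,\ldots\geq0$ with the following properties.
\begin{itemize}
\item[(i)] $\sum_jr_j\geq c_0N$ and $\sum_j\max_{j'\geq j}r_{j'}\leq N$. Each nonzero $r_j$ is at least $c_0N20^{-j}$.
\item[(ii)] For each $j$ there are $r_j$ unit vectors $\psi$, with supports at mutual distance greater than $R$, such that
$$\|(H-z)\psi\|\leq C_0^jK^{3-j},\qquad\|\psi(y_\psi)\|^2\geq\ell^{-d}C_0^{-j}$$
for some site $y_\psi$ whose cell is within distance $C_0^j$ of $X$.
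\item[(iii)] $X$ contains at least $\max_jr_j$ cells $w$ such that $u_w\neq0$ and $\|u_{w'}\|\leq K\|u_w\|$ for all cells $w'$ adjacent to $w$.
\end{itemize}
\end{lem}

\subsection{Certificates}\label{certsec}
A \emph{certificate} consists of a connected set $X\ni\bar x$ of cells, a nonempty finite set $I$ of nonnegative integers and, for each $i\in I$, an integer $j_i\geq1$ and a set $Y_i\subset\Lambda$ of $8^i$ sites whose cells are within distance $C_0^{j_i}$ of $X$. Its \emph{size} $S=\sum_{i\in I}8^ij_i$ is required to satisfy
\begin{equation}\label{certcond}
|X|\leq C_1S,\qquad S\leq C_120^{j_i}8^i\quad(i\in I).
\end{equation}
The second condition is used only for theorem \ref{thermal}. Put $\delta=K^{-1/12}$. A certificate \emph{holds for $F$ at $\omega$} if each $Y_i$ is $(\delta^{j_i},\delta^{4j_i})$-resonant. By lemma \ref{wegner}, this has probability at most $(C_W\delta)^S$.

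There are at most $(C_2\ell^d)^S$ certificates of size $S$, where $C_2=C_2(d,\nu,R)$. To see this, note that $X$ is the range of a walk of at most $2C_1S$ steps from $\bar x$, which leaves at most $3^{2dC_1S}$ choices. The numbers $j_i$ describe a partition of $S$, so there are at most $2^S$ choices for them. The set $Y_i$ can be chosen in at most
$$\big(C_1\ell^d3^dC_0^{dj_i}\big)^{8^i}\,\frac{S^{8^i}}{(8^i)!}$$
ways. Finally $S^r/r!\leq(eS/r)^r\leq e^{2\sqrt{rS}}$ and $\sum_{8^i\leq S}2\sqrt{8^iS}\leq4S$. Consequently, for every $F$ obeying \eqref{lip},
\begin{equation}\label{union}
\PP(\text{some certificate of size }S\text{ holds for }F)\leq(C_2C_W\ell^d\delta)^S .
\end{equation}

Certificates arise from lemma \ref{extract} as follows. Suppose that its hypotheses hold with $H$ and $z=i\eta$ as in lemma \ref{surgery}. Suppose also that, for some $j_*\geq1$,
\begin{equation}\label{half}
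\sum_{j\geq j_*}r_j\geq c_0N/2
\end{equation}
and
\begin{equation}\label{param}
\ell^{-d}C_0^{-j}\geq2\delta^j,\qquad 3\lambda^{-1}C_0^jK^{3-j}\leq\delta^{5j}\qquad\text{for all }j\geq j_*.
\end{equation}
Let $I$ be the set of $i\geq 0$ such that $8^i\leq r_j<8^{i+1}$ for some $j\geq j_*$, and let $j_i$ be the largest such $j$. Let $Y_i$ consist of $8^i$ of the sites $y_\psi$ provided by (ii) for $j=j_i$. At most $j_i$ values of $j$ correspond to a given $i$, so $\sum_{j\geq j_*}r_j\leq8S$. On the other hand,
$$S=\sum_j\sum_{i:\,j_i\geq j}8^i\leq\frac87\sum_j\max_{j'\geq j}r_{j'}.$$
Hence $c_0N/16\leq S\leq2N$. Together with $|X|\leq 6N$ and $8^{i+1}>c_0N20^{-j_i}$, this gives \eqref{certcond}. We have obtained a certificate with
\begin{equation}\label{size}
S\geq\max\{L,n\}/C_1 .
\end{equation}
By \eqref{param} and lemma \ref{surgery}, for every $i\in I$,
\begin{equation}\label{strong}
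T\leq\lambda\delta^{5j_i}\quad\text{and}\quad Y_i\text{ is }(\delta^{j_i},\delta^{5j_i})\text{-resonant for }F_\theta\text{ at }\omega.
\end{equation}
If $F_\theta(\omega)=F_*(\omega)$, the certificate holds for $F_*$ at $\omega$, because $F_*\leq F_\theta$ everywhere.

\subsection{Conclusion of the proof}\label{conclusion}
Take $\ell=R$, $j_*=1$ and $\lambda\geq\lambda_0:=K^3$. Condition \eqref{half} follows from (i). Choose $K$ so large that \eqref{param} holds and $C_2C_W\ell^d\delta\leq\delta^{1/2}\leq\frac12$.

If $\Gamma(x,y)>K^n$ with $n\geq1-L/12$, then lemma \ref{extract} applies for some minimizer and some $\eta$ and $\xi$. So a certificate satisfying \eqref{size} holds for $F_*$. Summing \eqref{union} over $S$ gives
\begin{equation}\label{tail}
\PP\big(\Gamma(x,y)>K^n\big)\leq C_3K^{-2s\max\{L,n\}}\qquad\text{for all integers }n\geq n_0:=\lceil1-L/12\rceil,
\end{equation}
with $s=1/(48C_1)$ and $C_3=2$. Splitting the following sum at $n=L$, we obtain
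\begin{equation}\label{integrate}
\E\big(\Gamma(x,y)^s\big)\leq K^{sn_0}+C_3\sum_{n\geq n_0}K^{s(n+1)-2s\max\{L,n\}}\leq C(K,s,C_3)\,K^{-sL/12}.
\end{equation}
Since $L\geq|x-y|/\ell-1$, the first bound in \eqref{decay} follows once $s\log K\geq12\ell m$. In particular, almost surely $\Gamma(x,x)<\infty$ for all $x$. The second bound follows from lemma \ref{density} and $D(x,x)\leq1$.\qed

\medskip
Sections \ref{effsec}--\ref{treesec} contain the proofs of the four lemmas. Theorems \ref{weak} and \ref{thermal} are proved in sections \ref{weaksec} and \ref{thermalsec}.

\section{Variations of a minimizer}\label{effsec}
Let $\gamma$ minimize $\mathcal{F}_\omega(\cdot,\theta)$. For any density matrix $\gamma'=\gamma+\Delta$,
\begin{equation}\label{expand}
\mathcal{F}_\omega(\gamma',\theta)-\mathcal{F}_\omega(\gamma,\theta)=\Tr(H\Delta)+Q(\Delta)-T\big(\mathcal{S}(\gamma')-\mathcal{S}(\gamma)\big).
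\end{equation}

\subsection{Proof of lemma \ref{density}}
Apply \eqref{expand} to $\gamma+t\Delta$, use the concavity of $\mathcal{S}$, divide by $t$ and let $t\downarrow0$. This shows that $\gamma$ minimizes $\Tr(H\gamma')-T\mathcal{S}(\gamma')$ over all density matrices $\gamma'$. For $T>0$ it follows that
$$\gamma=\frac1{1+e^{H/T}}=\frac12-T\sum_{k\geq0}\big((H-i\eta_k)^{-1}+(H+i\eta_k)^{-1}\big),\qquad\eta_k=(2k+1)\pi T.$$
For $T=0$, the projection onto $\ker H$ is $\lim_{\eta\to0}(-i\eta)(H-i\eta)^{-1}$. Its diagonal blocks vanish by hypothesis, so $H$ is invertible and
$$\gamma=\one_{(-\infty,0)}(H)=\frac12-\frac1{2\pi}\int_0^\infty\big((H-i\eta)^{-1}+(H+i\eta)^{-1}\big)\,d\eta .$$
For $x\neq y$, the resolvent identity relative to the on-site part of $H$ gives $\|G(x,y;i\eta)\|\leq J/\eta^2$. In both cases, therefore,
$$\|\gamma(x,y)\|\leq\frac2\pi\int_0^\infty\min\{\Gamma_\theta(x,y),J/\eta^2\}\,d\eta\leq\big(4J\,\Gamma_\theta(x,y)\big)^{1/2}.$$
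As $\|\gamma(x,y)\|\leq1$, the exponent $\frac12$ may be replaced by $s$.\qed

\subsection{Proof of lemma \ref{surgery}}
Since $\|(H-i\eta)\psi_i\|^2=\|H\psi_i\|^2+\eta^2$, we have $\|H\psi_i\|\leq\varepsilon$ and $T\leq\varepsilon$. Let $P_i$ be the projection onto $\psi_i$, let $P=\sum_iP_i$ and let $P^\perp=1-P$. For $\sigma\in\{0,1\}^r$ consider the density matrix
$$\gamma_\sigma=P^\perp\gamma P^\perp+\sum_i\sigma_iP_i .$$
The difference $\Delta=\gamma_\sigma-\gamma$ satisfies $\|\Delta\|\leq1$ and $P^\perp\Delta P^\perp=0$. We bound the three terms in \eqref{expand}.

First, $\Delta=\Delta P+P\Delta P^\perp$ and the trace norm of $HP$ is at most $r\varepsilon$. Hence $|\Tr(H\Delta)|\leq2r\varepsilon$.

Second, suppose that $V_{\alpha\beta}\neq0$. The sites of $\alpha$ and $\beta$ are within distance $R$, so together they meet the support of at most one $\psi_i$. The span of these two orbitals thus contains a vector $\varphi\neq0$ with $P\varphi=0$, and then $\langle\varphi,\Delta\varphi\rangle=0$. The corresponding $2\times2$ submatrix of $\Delta$ is not definite, which means that $\Delta_{\alpha\alpha}\Delta_{\beta\beta}-|\Delta_{\alpha\beta}|^2\leq0$. Since $V\geq0$, we get $Q(\Delta)\leq0$, however large $V$ is.

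Third, $P^\perp\gamma P^\perp+P\gamma P$ is the average of $\gamma$ and its conjugate by the unitary $1-2P$. By concavity,
$$\mathcal{S}(\gamma)\leq\mathcal{S}(P^\perp\gamma P^\perp)+\mathcal{S}(P\gamma P)\leq\mathcal{S}(\gamma_\sigma)+r\log2 .$$

Altogether $\mathcal{F}_\omega(\gamma_\sigma,\theta)\leq F_\theta(\omega)+3r\varepsilon$. Using $\gamma_\sigma$ as a trial state at $\omega+v$, we find
$$F_\theta(\omega+v)\leq F_\theta(\omega)+3r\varepsilon+\lambda\sum_iv_{y_i}\Tr\gamma_\sigma(y_i,y_i).$$
The supports are disjoint, so $\Tr\gamma_\sigma(y_i,y_i)=\zeta_{y_i}+(\sigma_i-\frac12)\|\psi_i(y_i)\|^2$ with $\zeta_{y_i}\in[0,\nu]$ independent of $\sigma$. Choosing $\sigma_i=1$ exactly when $v_{y_i}<0$ gives \eqref{res}.\qed

\section{From the disorder to the density: proof of lemma \ref{wegner}}
Let $\Sigma=\bigcup_iY_i$. Fix $\omega$ outside $\Sigma$, and fix a cube $\Pi=\prod_{x\in \Sigma}[k_x,k_x+1]$ with $k_x\in\Z$. Let $\Omega_i$ be the set of points of $\Pi$ at which $Y_i$ is $(\delta_i,\delta_i^4)$-resonant. It is compact, because $F$ is continuous and $\zeta$ ranges over a compact set. We shall prove that
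\begin{equation}\label{lebesgue}
\mathrm{Leb}\Big(\bigcap_{i\in I}\Omega_i\Big)\leq\prod_{i\in I}(32e\nu^2\delta_i)^{8^i}.
\end{equation}
The lemma follows by multiplying by the supremum of the joint density on $\Pi$ and summing over cubes. This produces a factor $M_\rho^{|\Sigma|}$, where $M_\rho\geq1$ and $|\Sigma|\leq\sum_i8^i$.

Put $Z_i=\bigcup_{i'\in I,\,i'<i}Y_{i'}$, so that $|Z_i|\leq8^i/7$. Let $\widehat\Omega_i\supset\Omega_i$ be the set of points of $\Pi$ which agree outside $Z_i$ with a point of $\Omega_i$. Its indicator does not depend on the coordinates in $Z_i$. We claim that every section of $\widehat\Omega_i$ in the coordinates $Y_i\setminus Z_i$ has measure at most $(32e\nu^2\delta_i)^{8^i}$. Given this, integrate $\prod_i\one_{\widehat\Omega_i}$ over the groups of coordinates $Y_i\setminus Z_i$ in increasing order of $i$. At each step the later factors do not depend on the variables being integrated, and \eqref{lebesgue} results.

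To prove the claim, drop the index $i$, write $r=|Y|$, and fix the coordinates outside $Y\cup Z$. For each point of $\Omega$ choose a vector $\zeta$ as in \eqref{res}. Divide $[0,\nu]$ into at most $2\nu/\delta$ intervals of length at most $\delta$. For $x\in Z$, divide $[k_x,k_x+1]$ into at most $2\delta^{-4}$ intervals of length at most $\delta^4$. Label each point of $\Omega$ by the intervals containing $\zeta_x$, $x\in Y$, and $\omega_x$, $x\in Z$.

Let $\omega$ and $\omega'$ have the same label, with vectors $\zeta$ and $\zeta'$, and let $v$ be the restriction of $\omega'-\omega$ to $Y$. By \eqref{lip} and \eqref{res},
\begin{align*}
\lambda^{-1}\big(F(\omega')-F(\omega)\big)&\leq \zeta\cdot v-\delta\|v\|_1+(1+\nu)\delta^4r,\\
\lambda^{-1}\big(F(\omega)-F(\omega')\big)&\leq-\zeta'\cdot v-\delta\|v\|_1+(1+\nu)\delta^4r .
\end{align*}
Adding these inequalities and using $(\zeta-\zeta')\cdot v\leq\delta\|v\|_1$ yields $\|v\|_1\leq4\nu\delta^3r$.

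In the $r'=|Y\setminus Z|$ coordinates of the section, each label therefore contributes a subset of an $\ell^1$-ball of volume $(8\nu\delta^3r)^{r'}/r'!\leq(8\nu\delta^3)^{r'}e^r$. The section has measure at most
$$(2\delta^{-4})^{|Z|}(2\nu/\delta)^r(8\nu\delta^3)^{r'}e^r\leq(32e\nu^2)^r\delta^{3r'-r-4|Z|}.$$
Since $3r'-r-4|Z|\geq2r-7|Z|\geq r$, the claim follows.\qed

\section{Superlevel sets of the Green's function: proof of lemma \ref{extract}}\label{treesec}
\subsection{The tree}
Extend $u$ by zero outside $\Lambda$. For each cell $w\in\Z^d$ define
$$\kappa(w)=\big\lfloor\log_K\|u_w\|\big\rfloor\in\Z\cup\{-\infty\},\qquad h(w)=\max_{w'}\big(\kappa(w')-|w-w'|\big).$$
The function $h$ is integer valued and $1$-Lipschitz, it dominates $\kappa$, and its superlevel sets are finite. Call $w$ a \emph{peak} if $h(w')\leq h(w)$ for all $w'$ adjacent to $w$. At a peak $h(w)=\kappa(w)$, since otherwise a step towards a maximizing $w'$ would increase $h$.

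We form a tree with two kinds of vertices. Each vertex $\sv$ has a level and a set $B_\sv$ of cells.
\begin{itemize}
\item A \emph{leaf} is a peak $w$. Its level is $h(w)$ and its set is $\{w\}$.
\item An \emph{inner vertex} is a pair $(k,B)$, where $k\in\Z$ and $B$ is a connected component of $\{h\geq k\}$. Its level is $k$ and its set is $B$.
\end{itemize}
The children of $(k,B)$ are the inner vertices $(k+1,B')$ with $B'\subset B$ and the leaves of level $k$ in $B$. Their sets are disjoint. Every $w\in B$ belongs to the set of a child or is adjacent to one: if $h(w)=k$ and $w$ is not a peak, then $h=k+1$ at some adjacent cell.

A \emph{subtree rooted at $\sv$} consists of $\sv$ and, if $\sv$ is inner, of subtrees rooted at one or more of its children. If $\cT$ is a subtree and $\sv'\in\cT$, then $\cT_{\sv'}$ denotes the part of $\cT$ rooted at $\sv'$.

\begin{lem}\label{subtree}
For each vertex $\sv$ and all $p,q\in B_\sv$ there are a subtree $\cT$ rooted at $\sv$ and a connected set $X\ni p,q$ of cells, meeting $B_{\sv'}$ for every $\sv'\in\cT$, such that
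\begin{itemize}
\item[(a)] $|X|+|p-q|\leq6|\cT|-5$;
\item[(b)] $\diam B_{\sv'}\leq24|\cT_{\sv'}|$ for every $\sv'\in\cT$;
\item[(c)] $\cT$ contains every inner descendant of $\sv$ whose set contains $p$.
\end{itemize}
\end{lem}
\begin{proof}
We use induction on the number of descendants. For a leaf take $\cT=\{\sv\}$ and $X=\{p\}$.

Let $\sv$ be inner and let $q^*$ be a point of $B_\sv$ farthest from $p$. Set $q'=q^*$ if $|p-q^*|\geq2|p-q|$, and $q'=q$ otherwise. In both cases $\diam B_\sv\leq4|p-q'|$.

Take a path from $p$ to $q'$ in $B_\sv$. Replace each of its points lying in no child by an adjacent point lying in a child. Consecutive terms of the new sequence are within distance $3$. Let $p_1$ be its first term, $\sv_1$ the child containing $p_1$, and $q_1$ the last term in that child. Let $p_2$ be the next term, and continue in the same way. This yields distinct children $\sv_1,\dots,\sv_t$ and points $p_i,q_i\in B_{\sv_i}$ with
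$$|p-p_1|\leq1,\qquad|q_i-p_{i+1}|\leq3,\qquad|q_t-q'|\leq1 .$$
Apply the induction hypothesis to $(\sv_i,p_i,q_i)$ to get $\cT_i$ and $X_i$, and let $\cT=\{\sv\}\cup\bigcup_i\cT_i$. Adding at most $2t$ cells to $\bigcup_iX_i$ gives a connected set $X'\ni p,q'$. Also $|p-q'|\leq\sum_i|p_i-q_i|+3t$. Hence
\begin{equation}\label{chain}
|X'|+|p-q'|\leq\sum_i(6|\cT_i|-5)+5t=6|\cT|-6 .
\end{equation}
This proves (b) at $\sv$. If $q'=q$, take $X=X'$. Otherwise let $X$ be the union of $X'$ and a shortest path from $p$ to $q$ in $\Z^d$. Then
$$|X|+|p-q|\leq|X'|+2|p-q|\leq|X'|+|p-q'|,$$
so (a) follows from \eqref{chain} in both cases. Finally, if $p$ lies in a child then $p_1=p$, which gives (c).
\end{proof}

\subsection{Counting vertices}
Let $k_0$ be the largest integer $k\leq0$ such that $\bar x$ and $\bar y$ lie in one component of $\{h\geq k\}$. Apply lemma \ref{subtree} to this vertex with $p=\bar x$ and $q=\bar y$, and set $N=|\cT|$. By (a), $|X|\leq6N$ and $L\leq6N$. By (c), $\cT$ has an inner vertex containing $\bar x$ at each level from $k_0$ to $h(\bar x)$. Since $h(\bar x)\geq n$ and $k_0\leq0$, we get $N\geq n$.

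Call $\sv\in\cT$ \emph{usable} if its level is nonnegative or $\bar y\notin B_\sv$, and let $N'$ be the number of usable vertices. We claim that $N'\geq N/4$. If $k_0=0$, all vertices are usable. Suppose that $k_0<0$. The unusable vertices comprise at most one inner vertex at each level from $k_0$ to $-1$, and at most one leaf. Thus $N-N'\leq1-k_0$. By the maximality of $k_0$, the vertices above level $k_0$ which contain $\bar x$ do not contain $\bar y$, so $N'\geq n-k_0$. Therefore
$$N-N'\leq N'+1-n\leq N'+L/12\leq N'+N/2,$$
which proves the claim.

Give leaves \emph{height} $1$, and give an inner vertex of $\cT$ a height exceeding by one the largest height of its children in $\cT$. The number $N_j$ of vertices of height $j$ is nonincreasing in $j$, and $\sum_jN_j=N$. Vertices of equal height have disjoint subtrees.

For $j\geq2$, the sets of distinct vertices of height $j$ are at distance at least $2$. Indeed, let $(k,B)$ and $(k',B')$ be distinct with $k\leq k'$. If $B$ and $B'$ meet or are adjacent, then $B'\subset B$. The second vertex is then a descendant of the first, and has smaller height.

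We thin out the usable vertices in three steps.
\begin{enumerate}
\item Discard each $\sv$ of height $j$ with $|\cT_\sv|>20^j$. There are at most $\sum_jN20^{-j}=N/19$ of these.
\item Among the leaves, keep the largest congruence class modulo $2\Z^d$. The remaining leaves are at mutual distance at least $2$.
\item For each $j$, if fewer than $c_0N20^{-j}$ vertices of height $j$ remain, discard them all.
\end{enumerate}
Let $r_j$ be the number of survivors of height $j$. Then $r_j\leq N_j$ and
$$\sum_jr_j\geq2^{-d}\Big(\frac14-\frac1{19}\Big)N-\frac{c_0N}{19}\geq c_0N .$$
This proves (i). Each of the $N_1\geq\max_jr_j$ leaves $w$ of $\cT$ lies in $X$. It satisfies $\|u_w\|\geq K^{h(w)}$, while $\|u_{w'}\|<K^{h(w)+1}$ for adjacent $w'$. This proves (iii).

\subsection{The approximate eigenfunctions}
Let $\sv$ be a survivor of height $j$ and level $k$, and let $\chi$ be the indicator of the union of the cells in $B_\sv$. By (b) and step (1), $\diam B_\sv\leq24\cdot20^j$, so $|B_\sv|\leq500^{dj}$. We have
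$$(H-z)\chi u=\chi\xi+[H,\chi]u .$$
Since $\sv$ is usable, $\|\chi\xi\|\leq K^{k+1}$. The commutator has norm at most $2J$. As $\ell\geq R$, it acts only on the cells of $B_\sv$ adjacent to its complement and on the cells of the complement adjacent to $B_\sv$. There are at most $3^d|B_\sv|$ such cells $w$. On each of them $h(w)\leq k$, whether $\sv$ is a leaf or an inner vertex, so $\|u_w\|<K^{k+1}$. Hence
$$\|(H-z)\chi u\|\leq3^{d+1}J|B_\sv|K^{k+1}\leq C_0^jK^{k+1}.$$

If $j=1$, then $B_\sv$ consists of a peak of level $k$. If $j\geq2$, following a longest branch of $\cT_\sv$ shows that $B_\sv$ contains a peak of level $k+j-2$. In either case $\|\chi u\|\geq K^{k+j-2}$. Thus $\psi=\chi u/\|\chi u\|$ satisfies $\|(H-z)\psi\|\leq C_0^jK^{3-j}$.

Let $y_\psi$ maximize $\|\psi(\cdot)\|$. Then $\|\psi(y_\psi)\|^2\geq(\ell^d|B_\sv|)^{-1}\geq\ell^{-d}C_0^{-j}$. Because $X$ meets $B_\sv$, the cell of $y_\psi$ is within distance $24\cdot20^j\leq C_0^j$ of $X$. Finally, sites in cells at distance at least $2$ are at distance greater than $\ell\geq R$. This proves (ii).\qed

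\section{Weak interactions: proof of theorem \ref{weak}}\label{weaksec}
We take $\ell\geq4R$ large and $K=\ell^{24d}$, so that $\delta=\ell^{-2d}$. The first step shows that the cells in (iii) are rare for reasons which involve only the linear model.

For a cell $w$ meeting $\Lambda$, let $B(w)$ be the box of sites of $\Lambda$ within distance $\ell/2$ of $w$, distances being measured in sites. Let $\partial(w)\subset B(w)$ consist of the sites at distance at least $\ell/4$ from $w$. Writing $B=B(w)$, call $w$ \emph{regular} if
\begin{equation}\label{regular}
\|(H^B_{\mathrm{lin}})^{-1}\|\leq\ell^{d+1},\qquad\sup_{\eta\neq0}\big\|\one_w(H^B_{\mathrm{lin}}-i\eta)^{-1}\one_{\partial(w)}\big\|\leq K^{-2}.
\end{equation}
Cells at mutual distance at least $2$ have disjoint boxes, so their regularity events are independent.

We claim that a cell is irregular with probability at most $C_4/\ell$, with $C_4$ independent of $\ell$. Wegner's estimate \cite{Weg}, \cite[Chapter 4]{AW} states that
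$$\PP\big(\mathrm{dist}(0,\mathrm{spec}\,H^B_{\mathrm{lin}})\leq\varepsilon\big)\leq C(\nu)\|\rho\|_\infty|B|\varepsilon/\lambda .$$
This handles the first condition in \eqref{regular}. When that condition holds, the resolvent is Lipschitz in $\eta$ with constant $\ell^{2d+2}$. The second condition is automatic for $|\eta|\geq K^2$. It therefore suffices to check it, with $K^{-2}/2$ in place of $K^{-2}$, at polynomially many (in $\ell$) fixed values of $\eta$. By $(A_5)$ and Markov's inequality, each check fails with probability at most a polynomial in $\ell$ times $e^{-m_0\ell/4}$. This proves the claim.

Choose $g$ with $(1+J)g\leq\frac12K^{-2}\ell^{-2d-2}$. Every effective Hamiltonian $H$ differs from $H_0+\lambda\omega$ by at most $(1+J)g$ in norm. For a regular cell $w$, the resolvent identity then shows that the restriction $H^B$ of $H$ satisfies
$$\|\one_w(H^B-i\eta)^{-1}\one_{\partial(w)}\|\leq2K^{-2}.$$
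Let $u$ be as in lemma \ref{extract} with $z=i\eta$, and suppose that $|w-\bar y|\geq2$. Then $y\notin B$, so
$$u_w=-\one_w(H^B-i\eta)^{-1}\one_{\partial(w)}H\one_{\Lambda\setminus B}\,u .$$
The right side involves $u$ only on cells adjacent to $w$. If $w$ were as in (iii), we would obtain $0<\|u_w\|\leq2\cdot3^dJK^{-1}\|u_w\|$, which is false for large $\ell$. Hence all but at most $3^d$ of the cells in (iii) are irregular.

Now suppose that $\Gamma(x,y)>K^n$ with $n\geq1-L/12$. Apply lemma \ref{extract} and put $M=\max\{L,n\}$. There are two cases.

\emph{Case 1: \eqref{half} holds with $j_*=6$.} For $j\geq6$ we have $K^{3-j}\leq\delta^{6j}$, so \eqref{param} holds for large $\ell$. By section \ref{certsec}, a certificate of size at least $M/C_1$ holds for $F_*$. For large $\ell$ we also have $C_2C_W\ell^d\delta\leq e^{-1}$. By \eqref{union}, this case has probability at most $2e^{-M/C_1}$.

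\emph{Case 2: \eqref{half} fails with $j_*=6$.} Then $\max_jr_j\geq c_0N/10$ by (i). So $X$ contains at least $t_N=2^{-d}(c_0N/10-3^d)$ irregular cells at mutual distance at least $2$. Summing over $N$, over $X$ and over the subsets of $X$, we bound the probability of this case by
$$\sum_{N\geq M/6}3^{12dN}2^{6N}(C_4/\ell)^{t_N}\leq C(\ell)e^{-M/6},$$
provided $\ell$ is large.

Fix $\ell$ meeting these requirements. We have proved \eqref{tail} with $s=1/(2C_1\log K)$ and $C_3=2+C(\ell)$. The theorem follows from \eqref{integrate} and lemma \ref{density}.\qed

\section{Classical fields at positive temperature: proof of theorem \ref{thermal}}\label{thermalsec}
The function $\widehat F=-T\log Z$ satisfies \eqref{lip}. Given a certificate $\mathfrak c$ of size $S$, let $\Theta_{\mathfrak c}(\omega)$ be the set of $\theta$ for which \eqref{strong} holds for all $i\in I$, and let $\pi_{\mathfrak c}(\omega)$ be its Gibbs probability. We claim that, for $\delta$ smaller than a constant depending only on $d$,
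\begin{equation}\label{gibbs}
\E(\pi_{\mathfrak c})\leq2(C_W\delta)^S .
\end{equation}

Suppose that $\pi_{\mathfrak c}(\omega)\geq\delta^S$, and let $\langle\cdot\rangle_{\mathfrak c}$ be the Gibbs average at $\omega$ conditioned on $\Theta_{\mathfrak c}(\omega)$. Restrict the integral defining $Z(\omega+v)$ to this set. Jensen's inequality gives
$$\widehat F(\omega+v)-\widehat F(\omega)\leq\big\langle F_\theta(\omega+v)-F_\theta(\omega)\big\rangle_{\mathfrak c}+TS\log(1/\delta).$$
For $v\in\R^{Y_i}$ we bound the average by \eqref{res}. The admissible vectors $\zeta$ form a compact convex set, and its element of least Euclidean norm depends measurably on $\theta$. The average of that element lies in $[0,\nu]^{Y_i}$. Thus $Y_i$ is $(\delta^{j_i},b_i)$-resonant for $\widehat F$, where by \eqref{strong} and \eqref{certcond}
$$b_i=\delta^{5j_i}+\frac{TS\log(1/\delta)}{\lambda8^i}\leq\delta^{5j_i}\big(1+C_120^{j_i}\log(1/\delta)\big)\leq\delta^{4j_i}$$
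for small $\delta$. In other words, $\mathfrak c$ holds for $\widehat F$. By lemma \ref{wegner}, $\PP(\pi_{\mathfrak c}\geq\delta^S)\leq(C_W\delta)^S$, and \eqref{gibbs} follows.

Suppose now that $\Gamma_\theta(x,y)>K^n$ with $n\geq1-L/12$. In the setting of theorem \ref{main}, section \ref{certsec} shows that $\theta\in\Theta_{\mathfrak c}(\omega)$ for a certificate satisfying \eqref{size}. In the setting of theorem \ref{weak} the same is true unless $\omega$ lies in the event estimated in Case 2, which does not involve $\theta$. Summing \eqref{gibbs} over certificates therefore gives \eqref{tail}, with $C_3$ doubled, for $\E\langle\one\{\Gamma_\theta(x,y)>K^n\}\rangle$. The computation \eqref{integrate} bounds $\E\langle\Gamma_\theta(x,y)^s\rangle$. Since $\Gamma_\theta(x,x)\leq1/(\pi T)$, lemma \ref{density} applies to every $\theta$ and bounds $\E\langle D_\theta(x,y)\rangle$.\qed

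\begin{thebibliography}{99}
\bibitem{AG} M. Aizenman and G. M. Graf, \emph{Localization bounds for an electron gas}, J. Phys. A \textbf{31} (1998), 6783--6806.
\bibitem{AM} M. Aizenman and S. Molchanov, \emph{Localization at large disorder and at extreme energies: an elementary derivation}, Comm. Math. Phys. \textbf{157} (1993), 245--278.
\bibitem{AW09} M. Aizenman and S. Warzel, \emph{Localization bounds for multiparticle systems}, Comm. Math. Phys. \textbf{290} (2009), 903--934.
\bibitem{AW} M. Aizenman and S. Warzel, \emph{Random Operators}, Grad. Stud. Math. 168, Amer. Math. Soc., 2015.
\bibitem{AWe} M. Aizenman and J. Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. \textbf{130} (1990), 489--528.
\bibitem{BLLS} V. Bach, E. H. Lieb, M. Loss and J. P. Solovej, \emph{There are no unfilled shells in unrestricted Hartree--Fock theory}, Phys. Rev. Lett. \textbf{72} (1994), 2981.
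\bibitem{BLS} V. Bach, E. H. Lieb and J. P. Solovej, \emph{Generalized Hartree--Fock theory and the Hubbard model}, J. Stat. Phys. \textbf{76} (1994), 3--89.
\bibitem{BV} R. Beier and B. V\"ocking, \emph{Typical properties of winners and losers in discrete optimization}, SIAM J. Comput. \textbf{35} (2006), 855--881.
\bibitem{Byc} K. Byczuk, \emph{Metal--insulator transitions in the Falicov--Kimball model with disorder}, arXiv:cond-mat/0412590.
\bibitem{CLL} E. Canc\`es, S. Lahbabi and M. Lewin, \emph{Mean-field models for disordered crystals}, J. Math. Pures Appl. \textbf{100} (2013), 241--274.
\bibitem{CS} V. Chulaevsky and Y. Suhov, \emph{Multi-particle Anderson localisation: induction on the number of particles}, Math. Phys. Anal. Geom. \textbf{12} (2009), 117--139.
\bibitem{CGK} J.-M. Combes, F. Germinet and A. Klein, \emph{Generalized eigenvalue-counting estimates for the Anderson model}, J. Stat. Phys. \textbf{135} (2009), 201--216.
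\bibitem{Duc} R. Ducatez, \emph{Anderson localisation for infinitely many interacting particles in Hartree--Fock theory}, J. Spectr. Theory \textbf{8} (2018); arXiv:1602.02896.
\bibitem{EH} H. Edelsbrunner and J. Harer, \emph{Computational Topology: An Introduction}, Amer. Math. Soc., 2010.
\bibitem{EK} A. Elgart and A. Klein, \emph{Many-body localization for the random XXZ spin chain in fixed energy intervals}, arXiv:2602.01441.
\bibitem{FS} J. Fr\"ohlich and T. Spencer, \emph{Absence of diffusion in the Anderson tight binding model for large disorder or low energy}, Comm. Math. Phys. \textbf{88} (1983), 151--184.
\bibitem{HT} D. Heidarian and N. Trivedi, \emph{Inhomogeneous metallic phase in a disordered Mott insulator in two dimensions}, Phys. Rev. Lett. \textbf{93} (2004), 126401.
\bibitem{HKS} P. Henseler, J. Kroha and B. Shapiro, \emph{Static screening and delocalization effects in the Hubbard--Anderson model}, arXiv:0707.1301.
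\bibitem{KS} H. Kunz and B. Souillard, \emph{Sur le spectre des op\'erateurs aux diff\'erences finies al\'eatoires}, Comm. Math. Phys. \textbf{78} (1980), 201--246.
\bibitem{Lieb} E. H. Lieb, \emph{Variational principle for many-fermion systems}, Phys. Rev. Lett. \textbf{46} (1981), 457--459.
\bibitem{Mas} V. Mastropietro, \emph{Localization in interacting fermionic chains with quasi-random disorder}, arXiv:1604.08264.
\bibitem{Mat} R. Matos, \emph{On the localization regime of certain random operators within Hartree--Fock theory}, arXiv:2305.00442.
\bibitem{MS} R. Matos and J. Schenker, \emph{Localization and IDS regularity in the disordered Hubbard model within Hartree--Fock theory}, Comm. Math. Phys. \textbf{382} (2021); arXiv:1906.10800.
\bibitem{MaS} R. Mavi and J. Schenker, \emph{Localization in the disordered Holstein model}, arXiv:1709.06621.
\bibitem{Min} N. Minami, \emph{Local fluctuation of the spectrum of a multidimensional Anderson tight binding model}, Comm. Math. Phys. \textbf{177} (1996), 709--725.
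\bibitem{MVV} K. Mulmuley, U. Vazirani and V. Vazirani, \emph{Matching is as easy as matrix inversion}, Combinatorica \textbf{7} (1987), 105--113.
\bibitem{TDAK} D. Tanaskovi\'c, V. Dobrosavljevi\'c, E. Abrahams and G. Kotliar, \emph{Disorder screening in strongly correlated systems}, arXiv:cond-mat/0303145.
\bibitem{Weg} F. Wegner, \emph{Bounds on the density of states in disordered systems}, Z. Phys. B \textbf{44} (1981), 9--15.
\end{thebibliography}
\end{document}
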